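\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\om}{\overline{m}}
\newcommand{\ot}{\overline{t}}
\newcommand{\heav}{\texttt{Heavy}}
\newcommand{\coin}{\texttt{Coin}}
\newcommand{\cnt}{\texttt{Count}}
\newcommand{\adv}{\texttt{Estimate-with-guess}}
\newcommand{\est}{\texttt{Estimate}}
\newcommand{\proc}[1]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}#1\end{minipage}}\end{center}}

\title{The Query Complexity of Approximately Counting Triangles}
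\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many degree, neighbor and pair queries are needed to estimate, within a factor $1\pm\eps$, the number $t$ of triangles in a graph with $n$ vertices and $m$ edges. Eden, Levi, Ron and Seshadhri determined this number up to a factor $\poly(\log n,1/\eps)$, with an algorithm that makes $\widetilde O\big(n/(\eps^{10/3}t^{1/3})+\min\{m,m^{3/2}/(\eps^3t)\}\big)$ queries. We remove this factor. Let
\[
F=\min\Big\{n,\ \frac{n}{(\eps^2t)^{1/3}},\ \frac{n\,m^{1/4}}{(\eps t)^{1/2}}\Big\}+\min\Big\{m,\ \frac{m^{3/2}}{\eps^2t}\Big\}.
\]
We give an algorithm that makes $O(F+\eps^{-4})$ queries in expectation, with no logarithmic factors and no knowledge of $m$ or $t$. We prove that $\Omega(F)$ queries are necessary for all values of the parameters, and that the additive term cannot be replaced by $o(\eps^{-4})$. We also prove corresponding upper and lower bounds for graphs of bounded arboricity.
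\end{abstract}

\tableofcontents

\section{Introduction}

The number of triangles is one of the basic statistics of a graph, and estimating it is a central problem in the study of sublinear algorithms. In the standard model for such algorithms, the vertex set $[n]$ is known and the edges are reached through three kinds of queries. A \emph{degree query} returns the degree of a vertex, a \emph{neighbor query} returns a specified entry of its adjacency list, and a \emph{pair query} tells whether two vertices are adjacent. We say that an algorithm \emph{estimates} the number $t$ of triangles if, with probability at least $2/3$, its output is within $\eps t$ of $t$.

Eden, Levi, Ron and Seshadhri~\cite{ELRS} gave the first sublinear algorithm for this task. With the dependence on $\eps$ written out (see~\cite{TT}), it makes
\begin{equation}\label{eq:old}
\widetilde O\left(\frac{n}{\eps^{10/3}\,t^{1/3}}+\min\Big\{m,\frac{m^{3/2}}{\eps^{3}\,t}\Big\}\right)
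\end{equation}
queries on a graph with $m$ edges, where $\widetilde O$ hides logarithmic factors. They also proved a lower bound of $\Omega(n/t^{1/3}+\min\{m,m^{3/2}/t\})$. Assadi and Nguyen~\cite{AN} later raised the term $m^{3/2}/t$ in the lower bound to $m^{3/2}/(\eps^2t)$. This leaves two questions: whether the logarithmic factors are needed, and how each of the two terms depends on $\eps$. We answer both, up to an additive term that depends on $\eps$ alone.

\subsection{Results}

Throughout the paper $t\ge1$, $0<\eps\le1/16$, and all implied constants are absolute. Let
\[
F=\min\Big\{n,\ \frac{n}{(\eps^2t)^{1/3}},\ \frac{n\,m^{1/4}}{(\eps t)^{1/2}}\Big\}+\min\Big\{m,\ \frac{m^{3/2}}{\eps^2t}\Big\},
\qquad
R=\frac1{\eps^2}\min\Big\{\frac1{\eps^2},\ \Big(\frac{n}{t^{1/3}}\Big)^{3/5}\Big\}.
\]

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item There is an algorithm that is given only $n$ and $\eps$ and estimates $t$ with $O(F+R)=O(F+\eps^{-4})$ queries in expectation. Its expected running time is $O\big(n/(\eps^2t)^{1/3}+m^{3/2}/(\eps^2t)+R\big)$.
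\item For all $n$, $m\le n^2$, $t\le m^{3/2}$ and $\eps$, estimating the number of triangles in graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges and $\Theta(t)$ triangles requires $\Omega(F)$ queries in expectation.
\item If $g(\eps)=o(\eps^{-4})$ as $\eps\to0$, then no algorithm estimates $t$ with $O(F+g(\eps))$ queries in expectation on all inputs.
\end{enumerate}
\end{theorem}

The query complexity is therefore $\Theta(F)$ whenever $F\ge\eps^{-4}$. It is also $\Theta(F)$ for every $\eps$ if $m=\Omega(n^2)$ or $m=O(n)$ (see Theorem~\ref{thm:upper}). For constant $\eps$, the lower bound of~\cite{ELRS} is tight up to a constant factor. Since $R\le\eps^{-2}n/t^{1/3}$, our bound is never worse than~\eqref{eq:old}.

One might expect that the answer is always obtained by substituting $\eps^2t$ for $t$ in the lower bound of~\cite{ELRS}. Theorem~\ref{thm:main} shows that this guess fails in both directions. It can be too large when $t>\eps m^{3/2}$, where the third entry of the first minimum in $F$ is smaller than the second. It can be too small when $F<\eps^{-4}$, by a factor as large as $\Omega(\eps^{-4/13})$. We do not determine the exact complexity in the remaining range, where $F\ll R$ and $m\gg n$. There it lies between $\Omega(F)$ and $O(R)$.

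We prove the first two items in a more general form. Suppose that the algorithm is also given an integer $\alpha\le n$ that bounds the arboricity of the graph. Put $\beta=\min\{\alpha,\sqrt m\}$ and
\begin{equation}\label{eq:phi}
\phi=\phi(m,t,\eps)=\max\Big\{(\eps^2t)^{1/3},\ \frac{(\eps t)^{1/2}}{m^{1/4}},\ \frac{\eps^2t}{\alpha^2}\Big\},
\qquad
F_\alpha=\min\Big\{n,\frac n\phi\Big\}+\min\Big\{m,\frac{m\beta}{\eps^2t}\Big\}.
\end{equation}
Then $O(F_\alpha+R)$ queries suffice (Theorem~\ref{thm:upper}) and $\Omega(F_\alpha)$ are necessary (Theorem~\ref{thm:lower}). The choice $\alpha=n$ is always valid and gives $F_\alpha=F$. If uniformly random edges are also available, the same tools give time $O(m\alpha/(\eps^2t))$ (Corollary~\ref{cor:edges}). This closes the gap of $1/\eps$ left open by Bishnu, Chanda and Mishra~\cite{BCM}.

\subsection{Overview of the algorithm}

Let $\tau=\eps^2t$. We want an unbiased estimator of $t$ with variance $O(\tau t)$. We can afford to sample each vertex at rate $1/h$, where for this overview $h=\tau^{1/3}$.

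\subsubsection{Turning triangles into vertex weights}
Assign each triangle to its vertex of smallest degree, and let $\wt(v)\le d_v^2$ be the number of triangles assigned to $v$. A \emph{trial} at $v$ takes constant expected time and returns an integer with mean $\wt(v)/(d_v\sqrt m)$. It would suffice to run about $d_v\sqrt m/\tau$ trials at every $v$. The difficulty is that most vertices are not in the sample.

We can run trials at sampled vertices, or at random neighbors of sampled vertices. In both cases the variance is too large if a sampled vertex is expected to lead to many triangles. For example, on a single clique both methods amount to counting the sampled vertices in the clique, which requires $n/(\eps^2t^{1/3})$ samples.

\subsubsection{Splitting each weight into three parts}
Call a sampled vertex \emph{heavy} if a test run of trials at its neighbors finds a triangle, and \emph{light} otherwise. Let $a_v$ be the probability that a random neighbor of $v$ tests heavy. We count the weight of $v$ in three parts.
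\begin{itemize}
\item A fraction $1-a_v^2$ is counted from the light sampled neighbors of $v$. A vertex that leads to many triangles is exponentially unlikely to be light, so the variance is small.
\item If $v$ has a heavy sampled neighbor, then the remaining fraction $a_v^2$ is counted from these neighbors, and we divide by their exact number. The division cancels the fluctuations of the sample. There are $O(\eps^{-2})$ heavy samples and $O(\eps^{-2})$ successful trials, so all these numbers can be found with $O(\eps^{-4})$ pair queries.
\item If $v$ has no heavy sampled neighbor, then the fraction $a_v^2$ is counted by sampling $v$ itself. This case has probability $\exp(-a_vd_v/h)$, and the weight at stake is at most $(a_vd_v)^2$. In effect it involves only weights of size $O(h^2)$, which direct sampling can handle.
\end{itemize}
The values $a_v$ are never estimated. We only toss coins of bias $a_v$, by testing a random neighbor of $v$. The total cost of these tests is small because a vertex that is tested often leads to many triangles, and so its test stops early.

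\subsubsection{Graphs of bounded arboricity}
Here only the trial changes. Each triangle is assigned at random to one of its six vertex--edge incidences, by a race of exponential clocks that favors incidences lying in few triangles. No triangle is discarded, so no threshold has to depend on $\eps$.

\subsection{A high level discussion of the lower bound}

Both terms of $F$ come from the problem of estimating the Hamming weight of a string. For the second term, a bit switches a pair of edges, as in earlier work. For the first term, a bit decides whether a block of about $\phi$ vertices is a clique.

For the additive term we consider $k$ disjoint cliques, where $k$ is somewhat smaller than $\eps^{-2}$. The cliques are so large that neighbor queries reveal nothing useful. An algorithm can then only count how many sampled vertices lie in cliques, and test whether two of them lie in the same clique. We show that $o(k^2)$ such tests cannot determine $k$ within a factor $1\pm\eps$. Given the earlier answers, the probability of a positive answer is a ratio of two list-coloring polynomials in $k$. We bound this ratio for complex values of $k$, and Cauchy's estimate then shows that it varies slowly.

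\subsection{Related Work}

\subsubsection{Approximating graph parameters in sublinear time}
The subject goes back to the work of Feige~\cite{Fei} and of Goldreich and Ron~\cite{GR} on counting edges, and of Gonen, Ron and Shavitt~\cite{GRS} on counting stars. The idea of reaching vertices of high degree through their neighbors in a uniform sample is used, among other places, in~\cite{ERS18,TT,ELRR}.

The work closest to ours in method is that of T\v{e}tek and Thorup~\cite{TT}. They count \emph{edges} with $\widetilde O(n/(\eps\sqrt m)+\eps^{-4})$ queries, including pair queries, and prove a lower bound of $\Omega(n/(\eps\sqrt m))$ for $\eps\ge\sqrt m/n$. The second part of our estimator and our Lemma~\ref{lem:lb-n} are in the spirit of these two results. Theorem~\ref{thm:additive} shows that their exponent $4$ is also optimal. Fan and Shin~\cite{FS} recently found the optimal dependence on $\eps$ for edges and degree moments in a model based on edge samples.

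\subsubsection{Triangle counting}
The result of~\cite{ELRS} was extended to cliques in~\cite{ERS18}, and was simplified and extended to Hamiltonian subgraphs in~\cite{ELRR}. For arboricity at most $\alpha$, Eden, Ron and Seshadhri~\cite{ERS20} obtained the bound $\min\{n/t^{1/3},n\alpha^2/t\}+m\alpha/t$. All these bounds are stated up to $\poly(\log n,1/\eps)$ factors. From~\cite{CN,ELRS} we take the degree ordering and the probing of an edge at its endpoint of smaller degree. Our search for $t$ adapts that of~\cite{ELRS}. The principle of assigning a triangle to a part of it that lies in few triangles appears in~\cite{ERS20,BS}.

When random edges can be sampled, Assadi, Kapralov and Khanna~\cite{AKK} use $\widetilde O(m^{3/2}/(\eps^2t))$ queries, which is matched by~\cite{AN}. For bounded arboricity in that model, \cite{BCM} give an upper bound of $\widetilde O(m\alpha/(\eps^3t))$ and a lower bound of $\Omega(m\alpha/(\eps^2t))$. The case of unknown arboricity is treated in~\cite{ERV}. When $t$ is small, fast matrix multiplication improves the running time~\cite{Tet}. Our claims of optimality concern queries.

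\section{Preliminaries}

We write $\Gamma_v$ for the neighborhood of a vertex $v$ and $d_v$ for its degree. For an edge $e=\{u,v\}$ let $d_e=\min\{d_u,d_v\}$. The numbers of triangles that contain $v$ and $e$ are $t_v$ and $t_e$. Let $\prec$ order the vertices by degree, with ties broken by name. The arboricity is at most $\alpha$, and $\beta=\min\{\alpha,\sqrt m\}$. We use the following standard facts.

\begin{claim}[see~\cite{CN,ELRS}]\label{clm:basic}
Every vertex has at most $\sqrt{2m}$ neighbors that follow it in $\prec$. There is also a \emph{degeneracy ordering}, in which every vertex has at most $2\alpha$ later neighbors. Moreover, $\sum_ed_e\le3m\beta$ and $t\le m\beta\le n\alpha^2$.
\end{claim}

We write $\Poi(\mu)$ for a Poisson variable with mean $\mu$. If a Poisson number of items are classified independently, then the class sizes are independent Poisson variables. If $Z$ is the sum of $\Poi(\mu)$ independent copies of a variable $\xi$, then
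\begin{equation}\label{eq:compound}
\EX[Z]=\mu\,\EX[\xi],\qquad \var[Z]=\mu\,\EX[\xi^2].
\end{equation}
For $r\sim\Poi(\mu)$, with $\mathbf 1[r>0]/r$ read as $0$ when $r=0$,
\begin{equation}\label{eq:inverse}
\EX\big[\mathbf 1[r>0]/r\big]\le 2\,\EX[1/(r+1)]\le 2/\mu .
\end{equation}
An \emph{$h$-sample} is a multiset of $\Poi(n/h)$ independent uniform vertices. Each vertex occurs in it $\Poi(1/h)$ times, independently of the others.

For running times, we charge unit cost for a query, an arithmetic operation, and a uniform or exponential random variable. A loop with a Poisson number of iterations is generated from exponential gaps, so a loop that is abandoned early pays only for the iterations performed. Every call to a procedure uses fresh randomness.

\section{The Algorithm}

We first construct the trials. We then turn an arbitrary trial into an unbiased estimator of $t$, and finally choose the parameters of this estimator without knowing $m$ or $t$.

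\subsection{Trials and weights}

\begin{definition}\label{def:trial}
A \emph{trial with scale $\theta>0$} is a randomized procedure that, given a non-isolated vertex $v$, returns an integer $Y_v\ge0$ such that the weights $\wt(v)=\theta d_v\EX[Y_v]$ satisfy
\[
\sum_v\wt(v)=t\qquad\text{and}\qquad \wt(v)\le d_v^2 .
\]
It \emph{succeeds} if $Y_v>0$. With $c_v\ge1$ denoting its expected running time at $v$, we set
\[
C=\theta\sum_vd_vc_v,\qquad M=\theta\sum_vd_v\EX[Y_v^2],\qquad W=\sum_v\wt(v)^2 .
\]
\end{definition}

Isolated vertices are omitted from all such sums. To \emph{probe} an edge $e$, draw $\Poi(d_e/\theta)$ uniform neighbors of its $\prec$-smaller endpoint, and use pair queries to report the triangles that they form with $e$. A probe takes expected time $O(1+d_e/\theta)$. It reports each triangle containing $e$ an independent $\Poi(1/\theta)$ number of times.

\proc{\textbf{\texttt{Ordered-Trial}$(v)$}
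\begin{enumerate}
\item Pick $x\in\Gamma_v$ uniformly. If $x\prec v$, return $0$.
\item Probe $\{v,x\}$, and return the number of reported triangles $\{v,x,z\}$ with $x\prec z$.
\end{enumerate}}

\begin{lemma}\label{lem:ordered}
For every $\theta>0$, \texttt{Ordered-Trial} is a trial with $C=O(m(\theta+\beta))$. If $\theta\ge\sqrt m$, then $M\le3t$ and $W\le\theta^2t$.
\end{lemma}

\begin{proof}
Given $x\succ v$, the output is $\Poi(w/\theta)$, where $w\le\sqrt{2m}$ is the number of triangles $\{v,x,z\}$ with $x\prec z$. Hence $\wt(v)$ is the number of triangles whose first vertex is $v$. This gives both conditions of Definition~\ref{def:trial}, and also $\wt(v)\le(\sqrt{2m})^2/2=m$, so that $W\le mt$. Next, $\EX[Y_v^2]\le(1+\sqrt{2m}/\theta)\EX[Y_v]$, which bounds $M$. Finally, $C=\theta\sum_eO(1+d_e/\theta)=O(m(\theta+\beta))$.
\end{proof}

The second trial has scale $\theta=\alpha$ and uses two kinds of clocks.
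\begin{itemize}
\item The \emph{clock of an edge $e$} draws uniform neighbors of the $\prec$-smaller endpoint of $e$ at the arrival times of a Poisson process of rate $d_e/\alpha$. It rings when one of them forms a triangle with $e$.
\item The \emph{clock of a vertex $v$} probes uniform edges at $v$ at the arrival times of a Poisson process of rate $d_v/\alpha$. It rings when a probe reports a triangle.
\end{itemize}
A \emph{flag} is a pair $f=(v,e)$ in which $v$ is an endpoint of the edge $e$, so a triangle has six flags. In a \emph{race} for a triangle, each of its flags $(v,e)$ runs fresh clocks of $v$ and of $e$ until they ring, and scores the earlier of the two ringing times. The flag with the largest score wins.

\proc{\textbf{\texttt{Race-Trial}$(v)$}
\begin{enumerate}
\item Pick a uniform edge $e$ at $v$ and probe it.
\item Hold a race for each reported triangle, and return the number of races won by $(v,e)$.
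\end{enumerate}}

\begin{lemma}\label{lem:race}
\texttt{Race-Trial} is a trial with $C=O(m\alpha)$, $M\le19t$ and $W\le144\alpha^2t$.
\end{lemma}

\begin{proof}
The ringing times are exponential, with rates $\lambda_e=t_e/\alpha$ and $\lambda_v=\frac1\alpha\sum_{e\ni v}p_e$, where $p_e=1-\exp(-t_e/\alpha)$. We have $\min\{t_e,2\alpha\}/(4\alpha)\le p_e\le t_e/\alpha$. Charge each triangle $\{v,x,z\}$ to the edge $\{v,x\}$, where $x$ precedes $z$ in the degeneracy ordering. This shows that $t_v\le\sum_{e\ni v}\min\{t_e,2\alpha\}$. Since also $\sum_{e\ni v}t_e=2t_v$,
\begin{equation}\label{eq:rate}
\frac{t_v}{4\alpha^2}\le\lambda_v\le\frac{2t_v}{\alpha^2}.
\end{equation}

The score of $f=(v,e)$ is exponential with rate $\lambda_f=\lambda_v+\lambda_e$. For a triangle $\Delta$, let $\lambda_\Delta$ be the least rate among its flags, and let $p(\Delta,f)$ be the probability that $f$ wins. A winner must either have the least rate or beat a flag that does, so
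\begin{equation}\label{eq:win}
p(\Delta,f)\le\lambda_\Delta/\lambda_f .
\end{equation}
In each triangle consider the flag formed by its first vertex in the degeneracy ordering and the edge to its second vertex. An edge occurs in this flag for at most $2\alpha$ triangles, and a vertex for at most $2\alpha^2$ triangles. Therefore
\begin{equation}\label{eq:sumrate}
\sum_\Delta\lambda_\Delta\le2\alpha\sum_e\lambda_e+2\alpha^2\sum_v\lambda_v\le6t+12t=18t .
\end{equation}

For $f=(v,e)$ let $w_f=\sum_{\Delta\supset e}p(\Delta,f)$. Given the choice of $e$, the output is $\Poi(w_f/\alpha)$. Thus $\wt(v)=\sum_{e\ni v}w_{(v,e)}\le t_v\le d_v^2$, the weights sum to $t$, and $M=t+\frac1\alpha\sum_fw_f^2$. Now $w_f$ is a sum of $t_e$ probabilities $p(\Delta,f)$, and $\wt(v)$ is a sum of $2t_v$ of them. By Cauchy--Schwarz, \eqref{eq:win} and~\eqref{eq:rate},
\[
w_f^2\le\alpha\sum_{\Delta\supset e}p(\Delta,f)\lambda_\Delta,
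\qquad
\wt(v)^2\le8\alpha^2\sum_{e\ni v}\sum_{\Delta\supset e}p(\Delta,(v,e))\lambda_\Delta .
\]
Summing these inequalities and applying~\eqref{eq:sumrate} gives the bounds on $M$ and $W$.

By Wald's identity and~\eqref{eq:rate}, running the clock of $e$ takes expected time $O(d_e/t_e)$, and running the clock of $v$ takes expected time $O\big(\sum_{e\ni v}(\alpha+d_e)/t_v\big)$. So one race for every triangle of the graph takes total expected time $T=O(\sum_e(\alpha+d_e))=O(m\alpha)$. A probe of $e$ reports each triangle containing $e$ an average of $1/\alpha$ times. Hence $C=\alpha\sum_{(v,e)}O(1+d_e/\alpha)+6T=O(m\alpha)$.
\end{proof}

\subsection{Heavy and light vertices}

Fix a trial and two parameters $h,\tau>0$, and put $\rho=h\theta/\tau$. A \emph{step from $u$} picks a uniform neighbor of $u$ and runs the trial there.

\proc{\textbf{\heav$(u)$}: Make $\Poi(\rho d_u)$ steps from $u$. As soon as one succeeds, stop and return \textbf{heavy}. If none succeeds, return \textbf{light}.

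\medskip
\textbf{\coin$(v)$}: Pick $u\in\Gamma_v$ uniformly. Return $1$ if \heav$(u)$ returns \textbf{heavy}, and $0$ otherwise.}

The label of a vertex is random, and different calls may give different labels. Define
\[
\sigma_v=\Pr[Y_v>0],\qquad g_u=\rho\sum_{v\in\Gamma_u}\sigma_v,\qquad a_v=\frac1{d_v}\sum_{u\in\Gamma_v}(1-e^{-g_u}),\qquad \gamma=\frac1h\sum_ug_u .
\]

\begin{claim}\label{clm:heavy}\leavevmode
\begin{enumerate}
\item \heav$(u)$ returns \textbf{light} with probability $e^{-g_u}$, and \coin$(v)$ has mean $a_v$.
\item For each $v\in\Gamma_u$, a call to \heav$(u)$ runs at most $\rho\min\{1,1/g_u\}$ trials at $v$ in expectation.
\item $\gamma\le t/\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
A step from $u$ succeeds with probability $g_u/(\rho d_u)$. So $\Poi(\rho d_u)$ steps contain $\Poi(g_u)$ successes, which proves the first item. The expected number of steps actually made is at most $\min\{\rho d_u,\rho d_u/g_u\}$. Each step, once begun, goes to $v$ with probability $1/d_u$, which proves the second item. For the third, $\gamma=\frac\theta\tau\sum_vd_v\sigma_v$, and $\sigma_v\le\EX[Y_v]$ because $Y_v$ is a nonnegative integer.
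\end{proof}

\subsection{An unbiased estimator}

In the next procedure, the copies of a vertex in a multiset are treated separately. For every successful trial in Steps 2--4, we denote by $v$ the vertex at which it was run, by $Y$ its value, and by $I,I'$ the results of two fresh calls to \coin$(v)$.

\proc{\textbf{\cnt$(h,\tau)$}
\begin{enumerate}
\item Draw an $h$-sample and call \heav{} on each of its elements. Let $H$ and $L$ be the multisets of heavy and light elements. Let $r_v$ denote the number of elements of $H$ adjacent to $v$. It is computed by $|H|$ pair queries whenever it is needed.
\item For each $u\in L$, make $\Poi(\rho d_u)$ steps from $u$. Let $X_1$ be the sum of $\tau Y(1+I)$ over the successful trials.
\item For each $u\in H$, make $\Poi(\rho d_u)$ steps from $u$. Let $X_2$ be the sum of $\tau YII'\cdot d_v/(hr_v)$ over the successful trials.
\item Draw a new $h$-sample. For each of its elements $v$, run $\Poi(\rho d_v)$ trials at $v$ itself. Let $X_3$ be the sum of $\tau YII'\cdot\mathbf 1[r_v=0]$ over the successful trials.
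\item Return $X=X_1+X_2+X_3$.
\end{enumerate}}

\begin{theorem}\label{thm:count}
The output of \cnt{} satisfies $X\ge0$, $\EX[X]=t$ and
\[
\var[X]\le7\tau M+\min\{th^3,\ 3mh^4,\ hW\}.
\]
\end{theorem}

\begin{proof}
A vertex $u$ occurs $\Poi(e^{-g_u}/h)$ times in $L$ and $\Poi((1-e^{-g_u})/h)$ times in $H$, and all these counts are independent. In particular $X_1$ is independent of $(H,X_2,X_3)$, and
\[
r_v\sim\Poi(b_v),\qquad\text{where } b_v=a_vd_v/h .
\]

\emph{The light part.} In Step 2 the expected number of trials at $v$ is $\frac\rho h\sum_{u\in\Gamma_v}e^{-g_u}=\frac\theta\tau d_v(1-a_v)$. Each contributes $\tau\EX[Y_v](1+a_v)$ on average, so
\begin{equation}\label{eq:mean1}
\EX[X_1]=\sum_v\wt(v)(1-a_v^2).
\end{equation}
One copy of $u$ in $L$ contributes a sum $Z_u$ of $\Poi(g_u)$ independent terms, one for each success. If $\xi$ denotes such a term, then by~\eqref{eq:compound},
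\[
\EX[Z_u^2]=g_u\EX[\xi^2]+g_u^2\EX[\xi]^2\le(1+g_u)\,g_u\EX[\xi^2]\le(1+g_u)\cdot4\tau^2\rho\sum_{v\in\Gamma_u}\EX[Y_v^2].
\]
We apply~\eqref{eq:compound} again, and use $(1+g)e^{-g}\le1$ and $\tau^2\rho/h=\tau\theta$. This gives
\begin{equation}\label{eq:var1}
\var[X_1]=\sum_u\frac{e^{-g_u}}h\EX[Z_u^2]\le4\tau M .
\end{equation}

\emph{The heavy part.} Given $H$, the numbers of trials at the vertices $v$ in Step 3 are independent $\Poi(\rho r_v)$ variables. Therefore
\[
\EX[X_2\mid H]=\sum_{v:\,r_v>0}\wt(v)a_v^2,
\qquad
\var[X_2\mid H]=\sum_{v:\,r_v>0}\tau\theta d_v\EX[Y_v^2]\cdot\frac{a_vb_v}{r_v}.
\]
By~\eqref{eq:inverse}, the expectation of the second sum is at most $2\tau M$.

\emph{The direct part.} Given $H$, one copy of a vertex $v$ with $r_v=0$ in Step 4 contributes a variable with mean $h\,\wt(v)a_v^2$ and variance at most $\rho d_v\tau^2\EX[Y_v^2]$. There are $\Poi(1/h)$ copies, so
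\[
\EX[X_3\mid H]=\sum_{v:\,r_v=0}\wt(v)a_v^2,
\qquad
\var[X_3\mid H]\le\tau M+h\sum_{v:\,r_v=0}\wt(v)^2a_v^4 .
\]

\emph{Combining the parts.} The conditional mean $\EX[X_2+X_3\mid H]=\sum_v\wt(v)a_v^2$ does not depend on $H$. Together with~\eqref{eq:mean1} it gives $\EX[X]=t$. Since $X_2$ and $X_3$ are independent given $H$, the law of total variance and~\eqref{eq:var1} give
\[
\var[X]\le7\tau M+U,\qquad U=h\sum_v\wt(v)^2a_v^4e^{-b_v}.
\]
Clearly $U\le hW$. For the other two bounds, note that $\wt(v)a_v^2\le(a_vd_v)^2=h^2b_v^2$. For $b\ge0$ we have $b^2e^{-b}\le1$ and $b^3e^{-b}\le3/2$, and also $\sum_vb_v\le2m/h$. Hence
\[
U\le h^3\sum_v\wt(v)b_v^2e^{-b_v}\le th^3
\qquad\text{and}\qquad
U\le h^5\sum_vb_v^4e^{-b_v}\le3mh^4 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
\cnt{} spends expected time $O(1+(t/\tau)^2)$ on computing the numbers $r_v$, and expected time $O(1+n/h+C/\tau)$ on everything else.
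\end{lemma}

\begin{proof}
Drawing the samples takes expected time $O(1+n/h)$. We next bound the expected number of trials at a fixed vertex $v$. Outside the calls to \coin{}, it is at most $\rho d_v/h$ in Step 1, exactly $\rho d_v/h$ in Steps 2 and 3 together, and exactly $\rho d_v/h$ in Step 4.

It follows that, for every vertex $x$, the expected number of calls to \coin$(x)$ is at most $4\rho d_x\sigma_x/h$. So the coins call \heav$(u)$ at most $\sum_{x\in\Gamma_u}4\rho\sigma_x/h=4g_u/h$ times in expectation. By Claim~\ref{clm:heavy}, these calls run at most $4\rho/h$ trials at each neighbor of $u$ in expectation. In total, the expected number of trials at $v$ is at most $7\rho d_v/h=7\theta d_v/\tau$. Whether a trial is run is decided before its own randomness is used, so all trials together take expected time at most $7C/\tau$.

It remains to consider the numbers $r_v$. Let $g(H)=\sum_{u\in H}g_u$. Given $H$, the expected number of successes in Steps 3 and 4 (outside the coins) is $g(H)+\gamma$, and each costs $|H|$ pair queries. Both $\EX|H|$ and $\EX[g(H)]$ are at most $\gamma$. The covariance of $|H|$ and $g(H)$ equals $\EX[g(H)]$, because the multiplicities in $H$ are independent Poisson variables. Hence $\EX[|H|(g(H)+\gamma)]\le2\gamma^2+\gamma$, and $\gamma\le t/\tau$.
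\end{proof}

\subsection{Estimating the number of triangles given a guess $\ot$}

Let $c>0$ be a sufficiently small constant, and let $\phi_0(x)=\max\{x^{1/3},x/\alpha^2\}$. Recall the function $\phi$ from~\eqref{eq:phi}. We have $\phi(m,x,1)\ge\phi_0(x)$ for all $x>0$. Since $t\le m^{3/2}$, we also have $\phi(m,t,\eps)\le\phi_0(t)$.

\proc{\textbf{\adv$(\ot,\eta,N)$}
\begin{enumerate}
\item Let $h_0=c\,\phi_0(\ot)$. Draw an $h_0$-sample $S$, and set $\om=1+2h_0\sum_{u\in S}d_u$.
\item If $\alpha\le\sqrt{\om}$, use \texttt{Race-Trial}. Otherwise use \texttt{Ordered-Trial} with $\theta=\sqrt{\om}$.
\item Return the average of $N$ runs of \cnt$(h,\tau)$, where $h=c\,\phi(\om,\ot,\eta)$ and $\tau=c\,\eta^2\ot$.
\end{enumerate}}

\begin{lemma}\label{lem:guess}
Let $0<\ot\le n\alpha^2$ and $0<\eta\le1$, and let $X$ be the output of \adv.
\begin{enumerate}
\item $X\ge0$ and $\EX[X]=t$.
\item If $\ot\le40t$, then $|X-t|\le\eta t/(2\sqrt N)$ with probability at least $0.99$.
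\item The expected running time is
\[
O\left(\frac n{\phi_0(\ot)}+N\Big(1+\frac n{\phi(m,\ot,\eta)}+\frac{m\beta}{\eta^2\ot}+\Big(\frac{t}{\eta^2\ot}\Big)^2\Big)\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:count}, the first item holds for every value of $\om$.

For the second item, use Claim~\ref{clm:basic} to orient the edges so that all out-degrees $d_u^+$ are at most $2\beta$. The variable $h_0\sum_{u\in S}d_u^+$ has mean $m$ and variance at most $2h_0\beta m$. By Chebyshev's inequality, $\Pr[\om<m]\le8h_0\beta/m$. This is at most $320c$, because $\phi_0(\ot)\le40\phi_0(t)\le40m/\beta$.

Suppose that $\om\ge m$. Then Lemmas~\ref{lem:ordered} and~\ref{lem:race} give $M\le19t$ and $W\le144\alpha^2t$. According to which entry attains the maximum in $\phi(\om,\ot,\eta)$, we have
\[
th^3=c^3\eta^2\,\ot\,t,\qquad\text{or}\qquad 3mh^4\le3c^4\eta^2\,\ot^{\,2},\qquad\text{or}\qquad hW\le144c\,\eta^2\,\ot\,t .
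\]
By Theorem~\ref{thm:count}, each run of \cnt{} has variance $O(c\,\eta^2t^2)$, where the implied constant does not depend on $c$. For small $c$, Chebyshev's inequality proves the second item.

For the third item, $C=O(m\min\{\alpha,\sqrt{\om}\}+m\beta)$ for every value of $\om$. This bound and $1/\phi(\om,\ot,\eta)$ are concave and nondecreasing in $\om$, and $\EX[\om]\le5m$. The item follows from Lemma~\ref{lem:time} and Jensen's inequality.
\end{proof}

\subsection{The final algorithm}

\proc{\textbf{\est$(\eps)$}
\begin{enumerate}
\item For $\ot=n\alpha^2,\ n\alpha^2/2,\ n\alpha^2/4,\dots$, call \adv$(\ot,1,1)$. Stop at the first $\ot$ for which the result is at least $\ot$.
\item Let $\eta=\max\{\eps,(\ot^{1/3}/n)^{3/10}\}$ and $N=\lceil\eta^2/\eps^2\rceil$.
\item Return \adv$(\ot,\eta,N)$.
\end{enumerate}}

\begin{theorem}\label{thm:upper}
With probability at least $0.9$, the output of \est{} is within $\eps t$ of $t$. Its expected running time is $O\big(n/\phi+m\beta/(\eps^2t)+R\big)$. It can be implemented so that it makes $O(F_\alpha+R)$ queries in expectation, and never more than $O(n+m)$.

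The variant that takes $\eta=\eps$ and $N=1$ has the same accuracy and makes $O(F_\alpha+\min\{m,m/\phi\})$ queries in expectation. This is $O(F_\alpha)$ when $m=O(n)$.
\end{theorem}

\begin{proof}
\emph{Accuracy.} By Markov's inequality, the search stops at a given guess $\ot$ with probability at most $t/\ot$. Summing over the guesses, it stops at some $\ot>40t$ with probability at most $1/20$. Otherwise Lemma~\ref{lem:guess} applies to the last call, in which $\eta/\sqrt N\le\eps$.

\emph{Running time.} Once $\ot\le t/2$, each round of the search is the last with probability at least $0.99$. Hence the final guess satisfies
\begin{equation}\label{eq:moment}
\EX[(1+t/\ot)^3]=O(1).
\end{equation}
Since $\ot\le n\alpha^2\le n^3$, we have $n/\phi_0(\ot)\ge1$. A round therefore takes expected time $O(n/\phi_0(\ot)+m\beta/\ot+(t/\ot)^2)$. Halving $\ot$ multiplies each of these terms by a factor between $2^{1/3}$ and $4$. So the expected costs of the rounds decrease geometrically on both sides of $\ot\approx t$, and the search takes expected time $O(n/\phi_0(t)+m\beta/t)$.

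For the last call, let $\overline R=\eps^{-2}\eta^{-2}$, which is $R$ with $\ot$ in place of $t$. We have $N\le2\eta^2/\eps^2$, and so $N\le N\eta^{-4}\le2\overline R$. If $\eta=\eps$, then $N=1$. If $\eta>\eps$, then $n/\ot^{1/3}=\eta^{-10/3}$, so that $n/\phi(m,\ot,\eta)\le\eta^{-4}$. In both cases Lemma~\ref{lem:guess} bounds the expected time, given $\ot$, by
\[
O\left(\frac n{\phi_0(\ot)}+\frac n{\phi(m,\ot,\eps)}+\frac{m\beta}{\eps^2\ot}+\overline R\,\big(1+(t/\ot)^2\big)\right).
\]
This is at most $O((1+t/\ot)^3)$ times the claimed bound, and~\eqref{eq:moment} completes the estimate.

\emph{Queries.} We store all answers, so that no query is repeated. We charge each pair query to one of its endpoints, choosing the element of $H$ when the query serves to compute some $r_v$. Once $d_u$ queries have been charged to $u$, we read the adjacency list of $u$ and use it to answer all later ones. This increases the number of queries by at most a constant factor, and each vertex $u$ now accounts for $O(d_u)$ neighbor and pair queries.

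An isolated vertex is queried only if it was drawn uniformly. So if $V$ is the number of uniform draws, the number of queries is $O(m+\min\{n,V\})$. The calculation above gives $\EX[V]=O(n/\phi+R)$. If $\beta\ge\eps^2t$, then $F_\alpha\ge m$, and the query bound follows. Otherwise $\eps^2t>1$ and $\phi>1$, and the bound on the running time is itself $O(F_\alpha+R)$.

In the variant, $\EX[V]=O(n/\phi)$. Computing all the numbers $r_v$ in its last call takes $O(\sum_{u\in H}d_u)$ queries, which is $O(m/\phi)$ in expectation. By Lemma~\ref{lem:time}, this term replaces $R$, and the same two cases give the stated bound.
\end{proof}

\begin{corollary}\label{cor:edges}
If $m$ and $\alpha$ are given and uniform edges can be sampled, then $t$ can be estimated in expected time $O(m\alpha/(\eps^2t))$.
\end{corollary}

\begin{proof}
Run \texttt{Race-Trial} at a random endpoint $v$ of a random edge. By Lemma~\ref{lem:race}, this takes constant expected time, and $2m\alpha Y_v$ has mean $t$ and second moment $2m\alpha M\le38m\alpha t$. The average of $\lceil m\alpha/(c\eta^2\ot)\rceil$ such variables satisfies the first two items of Lemma~\ref{lem:guess} with $N=1$. Use it in the search above, starting from $\ot=m\alpha$, and then once more with $\eta=\eps$.
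\end{proof}

\section{A Lower Bound}

\begin{theorem}\label{thm:lower}
Let $n,m,t,\alpha$ be positive integers with $\alpha^2\le m\le n\alpha$ and $t\le m\alpha$. Estimating the number of triangles in graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges, $\Theta(t)$ triangles and arboricity $O(\alpha)$ requires $\Omega(F_\alpha)$ queries in expectation.
\end{theorem}

We prove the two terms of this bound in Sections~\ref{sec:lb-m} and~\ref{sec:lb-n}, where the parameters are as in the theorem. The additive term is treated in Section~\ref{sec:lb-add}.

Each proof gives two distributions on graphs whose triangle counts differ by a factor of at least $1+3\eps$, so that an estimate distinguishes between them. If we stop an algorithm after $20$ times its bound on the expected number of queries, it still succeeds with probability more than $0.6$. It is therefore enough to consider algorithms that make at most $Q$ queries and whose two transcript distributions are at statistical distance at least $0.2$. By Pinsker's inequality, the Kullback--Leibler divergence between these distributions is $\Omega(1)$. We bound divergences by the chain rule and the following inequality for Bernoulli variables:
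\begin{equation}\label{eq:kl}
D_{\mathrm{KL}}(p\,\|\,p')\le\frac{(p-p')^2}{p'(1-p')}.
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:gap}
Let $K,D\ge1$ be integers with $K+D\le B/2$. Distinguishing strings of $B$ bits with Hamming weight $K$ from those with weight $K+D$ requires $\Omega(B\min\{1,K/D^2\})$ queries.
\end{lemma}

\begin{proof}
Take uniform strings of the two weights, and suppose that $Q\le B/4$ distinct bits are read. Let $O_i$ be the number of ones among the first $i$ answers. The next answer is $1$ with probability $(K-O_i)/(B-i)$ or $(K+D-O_i)/(B-i)\le2/3$, respectively. By~\eqref{eq:kl}, it adds at most $4D^2/(B(K+1-O_i))$ to the divergence. Under weight $K$, the mean and the variance of $O_i$ are at most $K/4$. Hence $\Pr[O_i>K/2]\le4/K$ and $\EX[1/(K+1-O_i)]\le6/K$. The total divergence is at most $24QD^2/(BK)$.
\end{proof}

\subsection{A lower bound in terms of $m$}\label{sec:lb-m}

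This term is due to~\cite{AN} for general graphs and to~\cite{BCM} for bounded arboricity, building on~\cite{ELRS,ER}. We include a proof, using the gadget of~\cite{ER}, in order to cover the full range of parameters.

\begin{lemma}\label{lem:lb-m}
In the setting of Theorem~\ref{thm:lower}, $\Omega(\min\{m,m\alpha/(\eps^2t)\})$ queries are necessary.
\end{lemma}

\begin{proof}
Let $\ell=\lceil4m/\alpha\rceil\ge\alpha$, and fix an $\alpha$-regular bipartite graph $\Phi\subseteq[\ell]\times[\ell]$. Let $x$ be a string of $B=\ell\alpha$ bits indexed by $\Phi$. Take vertices $a_i,b_i,a_i',b_i'$ for $i\in[\ell]$. For each $(i,j)\in\Phi$, add the edges $a_ib_j$ and $a_j'b_i'$ if $x_{ij}=1$, and the edges $a_ia_j'$ and $b_jb_i'$ if $x_{ij}=0$. Each of these four vertices reserves a fixed position of its adjacency list for $(i,j)$. Add $w=\min\{\alpha,t\}$ further vertices, each adjacent to every $a_i$ and every $b_i$, and add $n$ isolated vertices.

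The graph has $\Theta(n)$ vertices, $\Theta(m)$ edges and arboricity $O(\alpha)$. Every query is answered by reading at most one bit of $x$. Without the $w$ added vertices the graph is bipartite, so the number of triangles is exactly $w$ times the weight of $x$.

Apply Lemma~\ref{lem:gap} with $K=\lceil t/w\rceil\le m$ and $D=\lceil3\eps K\rceil\le K$. If $D=1$, the bound is $\Omega(m)$. Otherwise $w=\alpha$, $K\le2t/\alpha$ and $D\le6\eps K$, so that $K/D^2=\Omega(\alpha/(\eps^2t))$.
\end{proof}

\subsection{A lower bound in terms of $n$}\label{sec:lb-n}

\begin{lemma}\label{lem:lb-n}
In the setting of Theorem~\ref{thm:lower}, $\Omega(\min\{n,n/\phi\})$ queries are necessary.
\end{lemma}

\begin{proof}
Put $h=\max\{1,\phi\}$, $z=\min\{h,\alpha\}$ and $K_0=\min\{t/z^3,m/z^2\}$. We first check that
\begin{equation}\label{eq:K0}
K_0\ge1,\qquad K_0z^5h\ge(\eps t)^2,\qquad K_0\ge\eps t/z^3 .
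\end{equation}
We have $z^2\le\alpha^2\le m$. Also $z^3\le t$, because either $\alpha^3\le t$ or $\phi\le\phi_0(t)=t^{1/3}$. This gives the first inequality. If $z=\alpha$, then $K_0=t/\alpha^3$, and the other two follow since $h\ge\eps^2t/\alpha^2$. If $z=h$, the second inequality reads $\min\{th^3,mh^4\}\ge(\eps t)^2$, which holds by the definition of $\phi$. The third then follows from $\eps t\le\sqrt m\,z^2\le mz$.

Suppose that $K_0z>n$. Since $m/\alpha\le n$, we must have $z=h$. Then
\[
n/h<K_0\le\min\{m,\eps^{-2}\}\le\min\{m,m\alpha/(\eps^2t)\},
\]
and Lemma~\ref{lem:lb-m} gives the result. So assume that $K_0z\le n$.

Fix one of the graphs $G_0$ used in the proof of Lemma~\ref{lem:lb-m}, and let $t_0=\Theta(t)$ be its number of triangles. Set
\[
s=\lceil z\rceil+2,\qquad K=\lceil K_0\rceil,\qquad D=\Big\lceil3\eps\Big(K+t_0\Big/\binom s3\Big)\Big\rceil,\qquad B=2(K+D)+\lceil n/z\rceil .
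\]
Then $D=O(1+\eps t/z^3)=O(K_0)$ and $B=\Theta(n/z)$. Given a string $x$ of $B$ bits, add to $G_0$ a total of $B$ disjoint blocks of $s$ new vertices each. Block $i$ is a clique if $x_i=1$, and has no edges otherwise.

For strings of weight $K$ or $K+D$, the graph has the required parameters, and the two triangle counts differ by a factor of at least $1+3\eps$. Every query is answered by reading at most one bit. By Lemma~\ref{lem:gap} and~\eqref{eq:K0}, the number of queries is
\[
\Omega\left(\frac nz\min\Big\{1,\frac{K_0z^6}{(\eps t)^2}\Big\}\right)=\Omega\left(\frac nz\cdot\frac zh\right)=\Omega(n/h). \qedhere
\]
\end{proof}

\subsection{A lower bound for the additive term}\label{sec:lb-add}

\subsubsection{The lower-bound construction}

Let $\eps$ be sufficiently small, let $k$ be an integer with $\eps^{-1}\le k\le\eps^{-2}$, and set
\[
k'=k+\lceil3\eps k\rceil\le(1+4\eps)k,\qquad s=k^5,\qquad n=\lceil4\eps^2k^3s\rceil .
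\]
For $q\in\{k,k'\}$, a graph drawn from $\mathcal G_q$ consists of $q$ disjoint cliques of size $s$ and $n-qs$ isolated vertices. The names of the vertices and the orders of the adjacency lists are uniformly random. We number the cliques, and call the number of a clique the \emph{color} of its vertices.

\begin{theorem}\label{thm:additive}
Distinguishing $\mathcal G_k$ from $\mathcal G_{k'}$ requires $\Omega(k^2)$ queries.
\end{theorem}

\subsubsection{The processes $P_k$ and $P_{k'}$}

A vertex is \emph{seen} once it has appeared in a query or an answer. At the price of a factor $3$, we may assume that only degree queries involve unseen vertices. We also assume that no query is repeated. The process $P_q$ answers as follows.
\begin{itemize}
\item On a degree query to an unseen vertex, with probability $qs/n$ it gives the vertex a hidden uniform color in $[q]$ and answers $s-1$. Otherwise it leaves the vertex uncolored and answers $0$.
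\item On a query for one of the $s-1$ neighbors of a colored vertex $u$, it returns a uniform unseen vertex and gives it the color of $u$.
\item On a pair query, it answers positively exactly when both vertices are colored and their colors are equal.
\end{itemize}
The answers to all other queries are already determined.

\begin{claim}\label{clm:process}
For $Q\le k^2$ queries, the transcripts under $\mathcal G_q$ and under $P_q$ are at statistical distance $O(1/k)$.
\end{claim}

\begin{proof}
Under $\mathcal G_q$, condition on the transcript and on the colors of the $x\le Q$ seen vertices, of which $x_i$ have color $i$. An unseen vertex has color $i$ with probability $(s-x_i)/(n-x)$. These probabilities differ from $s/n$ by at most $2x/(n-x)$ in total. A neighbor query returns a seen vertex with probability at most $x/(s-1-x)$, and otherwise, by symmetry, it returns a uniform unseen vertex. Hence each answer can be coupled with that of $P_q$ except with probability $O(Q/s)$. The total error is $O(Q^2/s)=O(1/k)$.
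\end{proof}

\subsubsection{Counting list colorings}

Let $\kappa=\lfloor k/100\rfloor$, and fix $j\le\kappa$. We consider graphs $J$ in which every vertex $v$ has a list of colors. A list is either \emph{large}, meaning $[q]$ with a subset of $[j]$ removed, or \emph{small}, meaning a subset of $[j]$ of size at most one. Let $\ell_v$ be the size of the list of $v$, viewed as a polynomial in $q$. Let $Z(J)$ be the number of proper colorings of $J$ from the lists.

We have $Z(J)=Z(J-e)-Z(J/e)$, where the contraction intersects the two lists and merges parallel edges. So $Z(J)$ is a polynomial in $q$, and we may evaluate it at complex points. The next lemma is a list version of Sokal's theorem on zeros of the chromatic polynomial~\cite{Sok}. We prove it by a deletion--contraction induction of the kind used in~\cite{BR}.

\begin{lemma}\label{lem:zero}
Let $v$ be a vertex of degree $d$ in $J$, and suppose that all other vertices have large lists and degree at most $\kappa$. Let $q\in\mathbb C$ satisfy $|q|\ge k/2$. Put $\Lambda=1.02|q|$ if the list of $v$ is large, and $\Lambda=1$ if it is small. Then $Z(J-v)\ne0$ and
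\[
\left|\frac{Z(J)}{Z(J-v)}-\ell_v\right|\le\Lambda\big((1+5/k)^d-1\big).
\]
In particular, if $d\le2\kappa$, then $|Z(J)/Z(J-v)|$ lies in $[0.8|q|,1.2|q|]$ when the list of $v$ is large, and in $[0.8,1.2]$ when it is a singleton.
\end{lemma}

\begin{proof}
The last sentence follows from the displayed bound, since $(1+5/k)^{2\kappa}-1<0.11$, and $0.98|q|\le|\ell_v|\le1.02|q|$ for a large list. We prove the rest by induction on the number of vertices. The case of one vertex is trivial.

The induction hypothesis for $J-v$, with any vertex in the role of $v$, shows that $Z(J-v)\neq0$. Let $y_1,\dots,y_d$ be the neighbors of $v$. Let $J_i$ be obtained from $J$ by deleting the edges $vy_1,\dots,vy_{i-1}$ and contracting $vy_i$. Repeated deletion and contraction gives
\[
Z(J)=\ell_vZ(J-v)-\sum_{i=1}^dZ(J_i).
\]
In $J_i$ the contracted vertex has degree at most $\kappa+d-i$, and its list is of the same kind as that of $v$. Removing it leaves $J-v-y_i$, and no other degree has increased. By induction,
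\[
\left|\frac{Z(J_i)}{Z(J-v-y_i)}\right|\le\Lambda(1+5/k)^{\kappa+d-i},
\qquad
\left|\frac{Z(J-v)}{Z(J-v-y_i)}\right|\ge0.8|q|\ge0.4k .
\]
Summing the geometric series, we get
\[
\sum_{i=1}^d\left|\frac{Z(J_i)}{Z(J-v)}\right|\le\frac{(1+5/k)^\kappa}{0.4k\cdot(5/k)}\cdot\Lambda\big((1+5/k)^d-1\big).
\]
The first factor is at most $e^{0.05}/2<1$.
\end{proof}

\subsubsection{Statistical distance}

\begin{lemma}\label{lem:equality}
Let $\chi_1,\chi_2,\dots$ be independent and uniform in $[q]$. Suppose that a deterministic adaptive strategy makes $Q\le\kappa^2/2$ tests of the form ``is $\chi_a=\chi_b$?''. Then the divergence between its transcripts for $q=k$ and for $q=k'$ is $O(Q\eps^2/k)$.
\end{lemma}

\begin{proof}
We insert additional tests, which can only increase the divergence. Group the indices used so far into classes that are known to have equal colors. Some classes are \emph{named} $1,\dots,j$, and these are known to have distinct colors. The other classes are the vertices of a graph $J$, whose edges record known inequalities between them. The list of such a class is $[q]$ without the names of the named classes from which it is known to differ. A new index enters $J$ as an isolated vertex with the full list. When a class leaves $J$ by joining or becoming the named class $i$, we remove $i$ from the lists of its neighbors.

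After each test of the strategy, and as long as $J$ has a vertex of degree greater than $\kappa/2$, we \emph{resolve} that vertex. That is, we test it against the named classes until it joins one of them, and if it joins none we give it the next name. A test of the strategy adds at most one edge or merges two classes. So the degrees in $J$ never exceed $\kappa$.

Only tests of the strategy add edges to $J$, and each resolution deletes more than $\kappa/2$ edges. Hence there are at most $2Q/\kappa\le\kappa$ resolutions. It follows that $j\le\kappa$ throughout, and that the total number of tests is at most $3Q$.

The number of color assignments consistent with the answers so far is $q(q-1)\cdots(q-j+1)Z(J)$, and all of them are equally likely. Consider a test whose answer is not already recorded. It is positive with probability $p(q)=Z(J')/Z(J)$, where $J'$ is one of the following.
\begin{itemize}
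\item If the test compares two nonadjacent vertices $x,y$ of $J$, then $J'$ identifies them and intersects their lists. In this case
\[
p(q)=\frac{Z(J')}{Z(J-x-y)}\cdot\frac{Z(J-x-y)}{Z(J-x)}\cdot\frac{Z(J-x)}{Z(J)} .
\]
\item If it compares a vertex $x$ of $J$ with the named class $i$, then $J'$ replaces the list of $x$ by $\{i\}$. In this case $p(q)=\frac{Z(J')}{Z(J-x)}\cdot\frac{Z(J-x)}{Z(J)}$.
\end{itemize}
In both cases Lemma~\ref{lem:zero} shows that the rational function $p$ has no pole in $|q|\ge k/2$, and that it satisfies $1/(2|q|)\le|p(q)|\le2/|q|$ there. Cauchy's estimate on discs of radius $k/2$ bounds its derivative by $8/k^2$ on the interval $[k,k']$. Thus $|p(k)-p(k')|\le32\eps/k$, while $1/(4k)\le p(k')\le1/2$. By~\eqref{eq:kl}, each test adds $O(\eps^2/k)$ to the divergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Suppose that $Q\le\kappa^2/2$. An interaction with $P_q$ uses three independent sources of randomness. The first consists of the coins of the algorithm and the choices of unseen vertices, and it does not depend on $q$.

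The second is a sequence of $Q$ bits of bias $qs/n$, which decide whether queried vertices are colored. We have $ks/n\le1/(4\eps^2k^2)$ and $k's/n\le1/2$. By~\eqref{eq:kl}, each bit contributes at most $32\eps^2ks/n\le8/k^2$ to the divergence.

The third is the sequence of hidden colors. Once the first two sources are fixed, the algorithm is a deterministic strategy of equality tests on this sequence. By Lemma~\ref{lem:equality}, and since $\eps^2\le1/k$, these tests contribute $O(Q/k^2)$.

By Pinsker's inequality and Claim~\ref{clm:process}, the transcripts under $\mathcal G_k$ and $\mathcal G_{k'}$ are at statistical distance $O(\sqrt Q/k+1/k)$. This is at least $0.2$ only if $Q=\Omega(k^2)$.
\end{proof}

\subsection{Wrapping things up}

Theorem~\ref{thm:lower} follows from Lemmas~\ref{lem:lb-m} and~\ref{lem:lb-n}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha\ge\sqrt m$, then $\alpha^3\ge t$, so the third entry of $\phi$ is at most the first and $F_\alpha=F$. The first item is therefore Theorem~\ref{thm:upper} with $\alpha=n$. The second is Theorem~\ref{thm:lower} with $\alpha=\lceil\sqrt m\rceil$, after $m$ is rounded up to $\alpha^2$.

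For the third item, the graphs of Theorem~\ref{thm:additive} have $t=\Theta(ks^3)$ and $m=\Theta(ks^2)$. Estimating their number of triangles requires $\Omega(k^2)$ queries, while
\[
F=O\big(k^2(\eps^2k)^{2/3}+\sqrt k/\eps^2\big).
\]
Take $k=\lceil\delta\eps^{-2}\rceil$ for a constant $0<\delta<1/2$, and let $\eps\to0$. The lower bound is $\Omega(\delta^2\eps^{-4})$, whereas $F+g(\eps)=O(\delta^{8/3}\eps^{-4})+o(\eps^{-4})$. Since $\delta$ can be arbitrarily small, no bound $O(F+g(\eps))$ holds.
\end{proof}

The choice $k=\lceil\eps^{-20/13}\rceil$ gives $F=O(\eps^{-36/13})$ and a lower bound of $\Omega(\eps^{-40/13})$, which is the polynomial gap mentioned in the introduction. The edge counts in $\mathcal G_k$ and $\mathcal G_{k'}$ also differ by a factor of at least $1+3\eps$, and there $n/(\eps\sqrt m)=O(k^2\sqrt{\eps^2k})$. Taking $k=\lceil\eps^{-2+\delta}\rceil$ with $\delta$ small shows that the exponent $4$ in the edge-counting bound of~\cite{TT} cannot be lowered either.

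\end{document}
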